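# Short proofs of the Borges–Conceição theorems on generalized Hermitian curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borges and Conceição determined the genus and the number of rational points of a family of curves $y^{q^{n-1}}+\dots+y^q+y=f(x)$. For a distinguished subfamily they also determined the Weierstrass semigroup at infinity. We give short proofs of both theorems, using only textbook facts about function fields. The main idea is to write $y=a+b$ on a Suzuki-type cover of the curve. The five generators of the semigroup are then the pole orders of five simple invariants, and each order is read off from a single leading term.

## 1. The theorems and earlier proofs

Let $q$ be a power of a prime $p$ and let $n\ge2$. Put
$$K=\overline{\mathbb F}_q,\qquad N=q^{n-1},\qquad T_j(X)=X+X^q+\dots+X^{q^{j-1}}.$$

Fix integers $0=r_0<r_1<\dots<r_t<r_{t+1}=n$, and let $\delta=\min_i(r_{i+1}-r_i)$. Write $q^{r_0}+\dots+q^{r_t}$ with $n$ digits in base $q$. Let $\Omega$ be the set of integers obtained by shifting these digits cyclically, and let $\Omega_1\subseteq\Omega$ consist of those with units digit $1$. Define
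$$f(x)=\sum_{k\in\Omega}x^k,\qquad u(x)=\sum_{k\in\Omega_1}x^k,\qquad m=\deg u.$$

For $k\in\Omega_1$ put $\delta(k)=n-\lfloor\log_qk\rfloor$. Every element of $\Omega$ is uniquely of the form $kq^j$ with $k\in\Omega_1$ and $0\le j<\delta(k)$, and all such numbers lie in $\Omega$. Hence
$$f(x)=\sum_{k\in\Omega_1}T_{\delta(k)}(x^k). \tag{1}$$
This is the form in which $f$ is defined in [BC], and $u$ is the polynomial of the same name there.

The shift that moves position $r_{i+1}$ (mod $n$) to position $0$ has $\delta(k)=r_{i+1}-r_i$. Since $\delta(k)$ is non-increasing in $k$, we have $\delta(m)=\delta$. Also $m\equiv1\pmod p$.

**Theorem A** ([BC, Theorem 2.9]). *If $\gcd(\delta,n)=1$, the curve $T_n(y)=f(x)$ is absolutely irreducible. Its nonsingular projective model has genus*
$$g=\tfrac12(q^{n-1}-1)(\deg u-1)$$
*and has $q^{2n-1}+1$ points over $\mathbb F_{q^n}$. The function $x$ has a unique pole $Q$.*

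The Weierstrass semigroup $H(Q)$ is the set of pole orders at $Q$ of functions with no other pole. It is *symmetric* if its largest gap is $2g-1$. A sequence $\rho_1,\dots,\rho_k$ of positive integers, with $d_i=\gcd(\rho_1,\dots,\rho_i)$, is *telescopic* if $d_k=1$ and
$$(d_{i-1}/d_i)\,\rho_i\in\langle\rho_1,\dots,\rho_{i-1}\rangle\qquad(2\le i\le k).$$
A semigroup is telescopic if such a sequence generates it.

**Theorem B** ([BC, Theorem 3.3 and Corollary 3.4], [BST]). *Let $n\ge3$, $n/2<r<n$ and $\gcd(n,r)=1$. For the curve with $t=1$ and $r_1=r$,*
$$H(Q)=\langle q^{n-1},\ q^{n-1}+q^{r-1},\ q^n+q^{n-r},\ q^{2r-1}+q^{n-r-1},\ q^{2r}-q^n+q^r+1\rangle.$$
*This semigroup is telescopic and symmetric. The curve is a Castle curve: besides the symmetry, it has $q^n\rho+1$ points over $\mathbb F_{q^n}$, where $\rho$ is the least positive element of $H(Q)$.*

### Earlier proofs

Borges and Conceição [BC] prove Theorem A through a decomposition $f=T_\delta(u)+v^{q^\delta}$ with degree estimates, and an identity for a family of auxiliary polynomials in two variables. They then apply the genus formula of Garcia and Stichtenoth [GS] and a theorem of Deolalikar on total ramification. Borges, Castellanos and Tizziotti [BCT] use the same method for subcovers.

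Theorem B appears in [BC] for the smallest admissible $r$. Borges, Sepúlveda and Tizziotti [BST] extended it to every $r$, and theirs is the simplest proof I know. It builds one function from two sums whose lengths solve $(n-r)\alpha-n\beta=1$. It finds three of the pole orders by taking $q^n$-th powers and tracking cancellations. The last of these expansions has seventeen terms, nine of which survive and must be compared.

The recent general results of Zhang and Zhao [ZZ] on additive equations assume that the right side has pole orders prime to $p$. This fails for the equation in Theorem B.

### What is new

The statements above are known. The contribution is their proofs.

* For Theorem A, a single trace computation gives irreducibility, total ramification and the genus. It needs neither the decomposition of $f$, nor the auxiliary polynomials, nor the two outside theorems.
* For Theorem B, the splitting $y=a+b$ replaces the Bézout sums and all three expansions by the one-line identity (6). The argument covers every $r$ without case distinctions.

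### Standard facts used

Besides Galois theory, we use the Hurwitz genus formula, the fact that $H(Q)$ has exactly $g$ gaps, and the following three facts about function fields over $K$. All are in [St, Chapters 1 and 3].

* **Artin–Schreier extensions.** Suppose $z^p-z$ is a polynomial in $x$ of degree $m$ prime to $p$. Then $K(x,z)/K(x)$ has degree $p$ and is totally ramified at infinity, with different exponent $(p-1)(m+1)$.
* **Hilbert's formula.** At a totally ramified place $Q$ of a Galois extension, with uniformizer $\pi$, the different exponent is $\sum_{\sigma\ne1}v_Q(\sigma\pi-\pi)$.
* **Transitivity.** For places $Q\mid P'\mid P$ in a separable tower, $d(Q|P)=d(Q|P')+e(Q|P')\,d(P'|P)$.

## 2. Proof of Theorem A

Let $F=K(x)$, let $y$ be any root of $T_n(Y)=f(x)$ in $\overline F$, and let $E=F(y)$. The group $V=\ker T_n\subset\mathbb F_{q^n}$ has order $N$, and the roots of the equation are the elements $y+\lambda$ with $\lambda\in V$. So $E/F$ is Galois, and its group $G$ is a subgroup of $V$ acting by $\sigma_\lambda y=y+\lambda$. Since $T_n'=1$, the affine curve is smooth and no finite place of $F$ ramifies.

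**Step 1. One equation for each character.** Let $\tau(X)=X+X^p+X^{p^2}+\dots+X^{q^n/p}$. This polynomial induces the trace $\mathbb F_{q^n}\to\mathbb F_p$. So every nonzero homomorphism $\chi:V\to\mathbb F_p$ has the form $\chi(\lambda)=\tau(\beta\lambda)$ with $\beta\in\mathbb F_{q^n}$. Here $\beta\notin\mathbb F_q$, since otherwise $\tau(\beta\lambda)=\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}(\beta T_n(\lambda))=0$ on $V$.

The function $z=\tau(\beta y)\in E$ satisfies $\sigma_\lambda z=z+\chi(\lambda)$ for $\lambda\in G$. By (1) and the identity $T_j(X)^q-T_j(X)=X^{q^j}-X$,
$$z^p-z=\beta(y^{q^n}-y)=\beta(f^q-f)=\sum_{k\in\Omega_1}\Big((\beta_kx^k)^{q^{\delta(k)}}-\beta x^k\Big),$$
where $\beta_k$ is the $q^{\delta(k)}$-th root of $\beta$.

For any polynomial $w$ we have $w^{p^j}-w=\tilde w^p-\tilde w$, with $\tilde w=w+w^p+\dots+w^{p^{j-1}}$. So after subtracting a polynomial in $x$ from $z$, we obtain $z_\chi\in E$ with
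$$\sigma_\lambda z_\chi=z_\chi+\chi(\lambda),\qquad z_\chi^p-z_\chi=\sum_{k\in\Omega_1}(\beta_k-\beta)x^k. \tag{2}$$
The coefficient of $x^m$ is nonzero, because $\beta_m=\beta$ would give $\beta\in\mathbb F_{q^\delta}\cap\mathbb F_{q^n}=\mathbb F_q$. Hence $F(z_\chi)/F$ has degree $p$ and is totally ramified at infinity, with different exponent $(p-1)(m+1)$.

**Step 2. Irreducibility and total ramification.** Let $Q$ be a place of $E$ over infinity, with inertia group $I\subseteq G\subseteq V$. If $I\ne V$, some nonzero $\chi$ vanishes on $I$. Then $F(z_\chi)$ lies in the fixed field of $I$, so its place below $Q$ is unramified over $F$. This contradicts Step 1.

Therefore $I=G=V$. Thus $[E:F]=N$, the curve is absolutely irreducible, and $Q$ is the only pole of $x$, of order $N$.

**Step 3. The genus.** Let $\pi$ be a uniformizer at $Q$, and put $i(\lambda)=v_Q(\sigma_\lambda\pi-\pi)$ for $\lambda\ne0$. The different exponent of $E/F$ at $Q$ is $D=\sum_{\lambda\ne0}i(\lambda)$. The extension $E/F(z_\chi)$ has group $\ker\chi$, so Hilbert's formula and transitivity give
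$$\sum_{\lambda\notin\ker\chi}i(\lambda)=\frac Np(p-1)(m+1).$$
Sum this over the $N-1$ nonzero $\chi$. Each $\lambda\neq0$ is counted $\frac Np(p-1)$ times, so $D=(N-1)(m+1)$. The Hurwitz formula $2g-2=-2N+D$ now gives $2g=(N-1)(m-1)$.

**Step 4. Rational points.** On $\mathbb F_{q^n}$, raising $x^k$ to the $q$-th power shifts the digits of $k$ cyclically. Hence $f(\mathbb F_{q^n})\subseteq\mathbb F_q$. Each element of $\mathbb F_q$ has $N$ preimages in $\mathbb F_{q^n}$ under $T_n$, so the smooth affine curve has $q^nN$ rational points. The only other point is $Q$, which is rational because it is the unique pole of $x$. ∎

## 3. Proof of Theorem B

Put $s=n-r$ and $\ell=q^{r-s}-1$, so that $1\le s<r$ and $\ell\ge1$. Formula (1) reads
$$f=T_r(x^{q^s+1})+T_s(x^{q^r+1}).$$
Theorem A applies with $\delta=s$ and $m=q^r+1$, and gives $2g=(N-1)q^r$.

**Step 1. Splitting $y$.** Choose $b\in\overline F$ with
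$$b^{q^n}-b=x^{q^s}(x^{q^n}-x), \tag{3}$$
and put $a=x^{q^r+1}-b^{q^r}$. Raising this definition to the power $q^s$ and using (3) gives the first equation of the symmetric pair
$$a^{q^s}+b=x^{q^s+1},\qquad b^{q^r}+a=x^{q^r+1}. \tag{4}$$
Apply $T_r$ to the first equation and $T_s$ to the second, and add. Since $r+s=n$, the result is
$$T_n(a+b)=f(x). \tag{5}$$
So we may take $y=a+b$, and then $E\subseteq L:=K(x,b)$.

We need one more function. Put $h=x^\ell$ and $c=b^{q^{r-s}}-ha$. Since $h^{q^s}x^{q^s+1}=x^{q^r+1}$, equations (4) give
$$c^{q^s}=(x^{q^r+1}-a)-h^{q^s}(x^{q^s+1}-b)=h^{q^s}b-a. \tag{6}$$

**Step 2. Degrees.** Fix a valuation $v$ of $L$ above $Q$, and write $\deg w=v(w)/v(x)$. Thus $\deg x=1$, and a function $w\in E$ has pole order $N\deg w$ at $Q$. If two terms have different degrees, their sum has the larger degree.

Equation (3) forces $\deg b>0$, and then $q^n\deg b=q^n+q^s$. In particular $\deg b<2$, so the first equation of (4) gives $q^s\deg a=q^s+1$. Then $\deg a<2<\deg(h^{q^s}b)$, so (6) gives $q^s\deg c=q^s\ell+\deg b$. In summary,
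$$\deg b=1+q^{-r},\qquad \deg a=1+q^{-s},\qquad \deg c=\ell+q^{-s}+q^{-n}.$$
Note that $\deg a>\deg b>1$ and $\ell<\deg c<\ell+1$.

**Step 3. Five invariants.** The roots of (3) are the elements $b+\lambda$ with $\lambda\in\mathbb F_{q^n}$. So $L$ is Galois over $F$, and hence over $E$. An element of $\operatorname{Gal}(L/E)$ sends $b$ to some $b+\lambda$, and so sends $a$ to $a-\lambda^{q^r}$. It fixes $a+b$, which forces $\lambda\in\mathbb F_{q^r}\cap\mathbb F_{q^n}=\mathbb F_q$. It therefore acts by
$$a\mapsto a-\lambda,\qquad b\mapsto b+\lambda,\qquad c\mapsto c+\lambda(1+h)\qquad(\lambda\in\mathbb F_q).$$

Every such substitution fixes the five functions below, so they lie in $E$. By Step 2, in each two-term expression the first term has strictly larger degree than the second.

| Function | Degree | Pole order at $Q$ |
|---|---|---|
| $x$ | $1$ | $\rho_1=q^{n-1}$ |
| $a+b$ | $1+q^{-s}$ | $\rho_2=q^{n-1}+q^{r-1}$ |
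| $b^q-b$ | $q(1+q^{-r})$ | $\rho_3=q^n+q^s$ |
| $(1+h)b-c$ | $\ell+1+q^{-r}$ | $\rho_4=q^{2r-1}+q^{s-1}$ |
| $c^q-(1+h)^{q-1}c$ | $q(\ell+q^{-s}+q^{-n})$ | $\rho_5=q^{2r}-q^n+q^r+1$ |

All five lie in $K[x,b]$, which is integral over $K[x]$ by (3). So they have no pole other than $Q$, and $\langle\rho_1,\dots,\rho_5\rangle\subseteq H(Q)$.

**Step 4. Counting gaps.** The numbers $d_i=\gcd(\rho_1,\dots,\rho_i)$ are $q^{n-1},q^{r-1},q^s,q^{s-1},1$. The ratios $e_i=d_{i-1}/d_i$ are
$$(e_2,e_3,e_4,e_5)=(q^s,\ q^{r-s-1},\ q,\ q^{s-1}),$$
with product $N$. From the degree column of the table,
$$\begin{aligned}
e_2\rho_2&=\rho_1+q^sN, & e_3\rho_3&=\rho_2+\ell N,\\
e_4\rho_4&=\rho_3+q\ell N,\qquad & e_5\rho_5&=\rho_4+(q^s-1)\ell N.
\end{aligned} \tag{7}$$
So the sequence $\rho_1,\dots,\rho_5$ is telescopic. Add the four equations, and use $q^s(\ell+1)=q^r$ and $\rho_5=q\ell N+q^r+1$:
$$M:=\sum_{i=2}^5(e_i-1)\rho_i=\rho_1-\rho_5+(q^r+q\ell)N=(N-1)(q^r+1)=2g+N-1.$$

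Let $W$ consist of the $N$ sums $\sum_{i=2}^5j_i\rho_i$ with $0\le j_i<e_i$. These are distinct modulo $N$. Indeed, suppose two are congruent, and let $i$ be the last index with $j_i\ne j_i'$. Then $d_{i-1}$ divides $(j_i-j_i')\rho_i$, so $e_i$ divides $j_i-j_i'$, which is impossible.

Thus $W$ is a complete residue system modulo $N$, with mean $M/2$ and maximum $M$. The number of nonnegative integers outside $W+N\mathbb Z_{\ge0}$ is therefore
$$\sum_{w\in W}\Big\lfloor\frac wN\Big\rfloor=\frac M2-\frac{N-1}2=g.$$
Since $H(Q)$ also omits exactly $g$ nonnegative integers, both inclusions in
$$W+N\mathbb Z_{\ge0}\ \subseteq\ \langle\rho_1,\dots,\rho_5\rangle\ \subseteq\ H(Q)$$
are equalities.

The largest gap is $M-N=2g-1$, so $H(Q)$ is symmetric. Its least positive element is $\rho_1=N$, and the curve has $q^nN+1$ rational points. Hence it is a Castle curve. ∎

## 4. Sources of the ideas

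Studying an elementary abelian extension through its subfields of degree $p$ is the method of [GS], also followed in [BC]. Step 3 of Section 2 reproves the case of their genus formula that we need.

For $q=2$ and $r=s+1$, equation (3) defines the Suzuki curve, and $a$ and $c$ are the functions used by Hansen and Stichtenoth [HS]. The definitions of $a$ and $c$ are modelled on that case. Generalized Suzuki curves are studied in [BCo] and [T].

The function $w=b^q-b$ satisfies $T_n(w)=x^{q^s}(x^{q^n}-x)$. Up to sign, this is the second plane model that [BST] obtains from its pole-order computation. The simplification here comes from starting on the cover (3) and descending by (5).

The relations (7) appear in [BC] and [BST]. Counting gaps by residue classes is classical [Se].
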